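\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,tikz}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\su}[1]{\mathfrak{su}_{#1}}
\newcommand{\Cob}{\mathcal{C}ob(\su{3})}
\newcommand{\Kob}{\mathbf{Kob}(\su{3})}
\newcommand{\Ortang}{\mathbf{Ortang}}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\Kh}[1]{\llbracket #1\rrbracket}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\htpy}{\simeq}

\title{A short proof of functoriality for the $\su{3}$ Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Clark's theorem that the $\su{3}$ tangle homology of Morrison and Nieh is functorial under tangle cobordisms. The proof needs no formula for any Reidemeister map, and no movie move is computed. It also applies over $\Z$, and to the universal theory of Mackaay and Vaz.

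We use a single Lee-type idempotent to assign an integer, its weight, to every chain map between tangle complexes. Every Reidemeister equivalence has weight $\pm1$, and we choose the sign $+1$. The two sides of any movie move then have weight $1$ and lie in a cyclic group, so they agree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $\su{3}$ homology and tangle cobordisms}

Khovanov \cite{Kho} categorified the $\su{3}$ link invariant using Kuperberg's webs \cite{Kup} and singular cobordisms between them, called foams. Mackaay and Vaz \cite{MV} deformed his theory over $\Z[a,b,c]$, and Morrison and Nieh \cite{MN} gave a version for tangles over $R=\Z[\frac12,\frac13]$. In the latter, webs and foams form a \emph{canopolis} $\Cob$ in the sense of Bar-Natan \cite{BN}: there is a category for each set of oriented points on the boundary of a disc, and there are functors that glue discs together in the plane. An oriented tangle diagram $T$ is assigned an object $\Kh{T}$ of $\Kob$, the canopolis of complexes over $\Cob$ and chain maps up to homotopy.

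Oriented tangle diagrams, and cobordisms between them up to isotopy rel boundary, form another canopolis $\Ortang$. Such a cobordism can be presented as a movie of Morse and Reidemeister moves. Sending each Morse move to the corresponding surface, and each Reidemeister move to a homotopy equivalence, we get a chain map. The question is whether this map depends on the movie. In the original $\su{2}$ theory it does, by a sign \cite{Jac}. Morrison and Nieh conjectured that in the $\su{3}$ theory it doesn't, and Clark \cite{Cla} proved their conjecture.

\subsection{Main result}

We'll give a new proof of Clark's theorem, in the following form.

\begin{thm}\label{thm:main}
With the Reidemeister maps normalized as in Definition \ref{def:normalized}, the assignment $Kh(\su{3}):\Ortang\to\Kob$ is a canopolis morphism. In particular, the chain map induced by an oriented tangle cobordism is well defined up to homotopy. The same holds for the universal theory over $\Z[a,b,c]$.
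\end{thm}

The normalized maps turn out to be the ones Clark uses, so the functor is also the same.

Like earlier proofs, ours uses Bar-Natan's observation \cite{BN} that the two sides of a movie move can differ only by a scalar. The difficulty has always been in finding the scalars. Clark, following Clark, Morrison and Walker \cite{CMW}, works out maps for the eight oriented third Reidemeister moves and follows them through the variations of the movie moves. Blanchet \cite{Bla} had the idea of computing the scalars in a deformation like Lee's \cite{Lee}. Ehrig, Tubbenhauer and Wedrich \cite{ETW} carried this out for the colored $\mathfrak{gl}_N$ theories, by analyzing the Reidemeister foams and then computing the scalars of the movie moves.

The closest argument to ours is Sano's \cite{Sano}, for the $\su{2}$ homology of links. He rescales the elementary maps according to their effect on Lee's canonical classes (compare Rasmussen \cite{Ras}), after which all the movie moves hold together. To find that effect he uses explicit Reidemeister maps, with cases for the orientations of the strands and for the ways they connect outside the disc.

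We borrow the deformation from Blanchet and the rescaling from Sano. The idempotents we use go back to Gornik \cite{Gor} and to Bar-Natan and Morrison \cite{BNM}. Our contribution is to remove the computations with Reidemeister maps and movies. We define an integer-valued weight on \emph{all} chain maps between tangle complexes, and show that it is local, and multiplicative when the tangles have no closed components. An equivalence then has weight $\pm1$ just because it is invertible, so we never need to know what it is.

The proof quotes three things: the movie move theorem of Carter and Saito, the foam relations and Reidemeister invariance from \cite{MV}, and the relations and web decompositions from \cite{MN}. No form of functoriality, even up to sign, is assumed.

Section \ref{sec:theory} recalls the theory. In Section \ref{sec:maps} we define weights and normalize the Reidemeister maps, and in Section \ref{sec:moves} we deal with the movie moves. Appendix \ref{sec:dots} translates between the conventions of \cite{MV} and \cite{MN}, and compares our maps with Clark's.

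\section{The $\su{3}$ theory, with dots}\label{sec:theory}

\subsection{Webs and foams}

A \emph{web} is an oriented trivalent graph in a disc, possibly with ends on the boundary, in which every vertex is a sink or a source. Arcs and circles without vertices are allowed. A \emph{foam} from $W_0$ to $W_1$ is a surface with seams embedded in the can $D^2\times[0,1]$. Its boundary consists of $W_0$ on the bottom, $W_1$ on the top, and vertical lines on the side. Three oriented facets meet along each seam and induce the same orientation on it, so the embedding orders them cyclically. Facets may carry dots. We write $X$ for a dot, so a facet can be labeled by any polynomial in $X$.

Webs carry formal shifts $q^m$, and a foam $F:q^{m_0}W_0\to q^{m_1}W_1$ with $n$ dots has degree
\[
\deg F=2\chi(F)-B+\tfrac12V-2n+m_1-m_0 .
\]
Here $B$ is the number of boundary points of $W_0$, and $V$ is the total number of vertices of $W_0$ and $W_1$. Let $\Lambda=\Z[a,b,c]$, with $a,b,c$ in degrees $-2,-4,-6$.

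Mackaay and Vaz \cite[\S2.1]{MV}, following \cite{Kho}, evaluate each closed foam to an element of $\Lambda$. The value is multiplicative under disjoint union, and depends on the embedding only through the cyclic orders at the seams. It is determined by these homogeneous rules.
\begin{itemize}
\item[(3D)] $X^3=aX^2+bX+c$.
\item[(CN)] A neck may be cut, with the two new discs labeled by
\[
-X^2\otimes1-X\otimes X-1\otimes X^2+a(X\otimes1+1\otimes X)+b(1\otimes1).
\]
\item[(S)] Spheres with $0$, $1$, $2$ dots have values $0$, $0$, $-1$.
\item[($\Theta$)] Three discs glued along a circle, carrying $i,j,k\le2$ dots in cyclic order, have value the sign of $(i,j,k)$ if this is a permutation of $(0,1,2)$, and $0$ otherwise.
\end{itemize}
Let $\Foam$ be the canopolis of webs and $\Lambda$-linear combinations of foams, where a combination is set to zero if it evaluates to zero however it is closed up outside the can. The rules above hold in $\Foam$, and so do the following relations \cite[\S2.1]{MV}.
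\begin{itemize}
\item[(D)] Dots $y_1,y_2,y_3$ on the three facets at a seam satisfy
\[
y_1+y_2+y_3=a,\qquad y_1y_2+y_1y_3+y_2y_3=-b,\qquad y_1y_2y_3=c.
\]
\item[(RD)] A neck spanned by an undotted disc facet may be cut, discarding that facet, with the two new discs labeled by $\pm(X\otimes1-1\otimes X)$.
\item[(DR)] The identity of a digon is $\pm(y\circ\beta-\beta\circ y')$. Here $\beta$ caps off the digon and then creates it again, and $y,y'$ are dots on its two edges.
\end{itemize}
The signs in (RD) and (DR) won't matter.

Crossings are resolved into the two webs below. Write $z:S\to I$ for the zip and $u:I\to S$ for the unzip; each is a foam with a single seam, which joins the two vertices of $I$. Let $x_i$ be a dot at the end labeled $i$. These dots commute with $z$ and $u$.
\[
\begin{tikzpicture}[scale=.6,>=stealth,thick]
\node at (-1.2,1) {$S=$};
\draw[->] (0,0) node[below]{$1$} -- (0,2) node[above]{$3$};
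\draw[->] (1.2,0) node[below]{$2$} -- (1.2,2) node[above]{$4$};
\node at (4.8,1) {$I=$};
\draw[->] (6,0) node[below]{$1$} -- (6.6,.6);
\draw[->] (7.2,0) node[below]{$2$} -- (6.6,.6);
\draw[->] (6.6,1.4) -- (6.6,.6);
\draw[->] (6.6,1.4) -- (6,2) node[above]{$3$};
\draw[->] (6.6,1.4) -- (7.2,2) node[above]{$4$};
\end{tikzpicture}
\]
The next lemma is well known.

\begin{lemma}\label{lem:zip}
On both $S$ and $I$ we have $x_1-x_4=x_3-x_2$. Each of $uz$ and $zu$ equals $\pm(x_1-x_4)$.
\end{lemma}

\begin{proof}
On $S$ we have $x_1=x_3$ and $x_2=x_4$, and on $I$ we have $x_1+x_2=x_3+x_4$ by (D). The foam $uz$ consists of two sheets joined by a neck that is spanned by a disc, so (RD) gives $uz=\pm(x_1-x_2)=\pm(x_1-x_4)$.

In the boundary of $zu$, the edges $3$ and $4$ of the two copies of $I$ bound a digon. Apply (DR) in a collar of this digon. Capping it off joins the two seams of $zu$ into one, and creating it again adds a second seam; the resulting foam is the identity of $I$. Suppose $y$ is on edge $4$ and $y'$ is on edge $3$. Then $y$ becomes $x_4$, while $y'$ lies on the facet of $zu$ that contains edges $1$ and $3$, and becomes $x_1$. So $zu=\pm(x_4-x_1)$. The other placement of the dots gives $\pm(x_3-x_2)$, which is the same.
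\end{proof}

\subsection{The tangle complex}

A positive crossing is assigned the complex $q^2S\xrightarrow{z}q^3I$ in heights $0$ and $1$. A negative crossing is assigned $q^{-3}I\xrightarrow{u}q^{-2}S$ in heights $-1$ and $0$. The complex $\Kh{T}$ is the planar composite of these, with the usual signs for a tensor product. Replacing every crossing by $S$ gives the \emph{Seifert smoothing} $T^s$, a summand of $\Kh{T}$ at height $0$. Different orderings of the crossings give complexes that are canonically isomorphic, by a sign on each summand. The sign on $T^s$ is $+1$, and we'll identify these complexes without comment. Our chain maps always preserve height, but they may have nonzero degree.

\begin{thm}[{\cite[\S2.2]{MV}}]\label{thm:MV}
If $T$ and $T'$ are the two sides of an oriented Reidemeister move, there is a degree zero homotopy equivalence $\Kh{T}\to\Kh{T'}$ over $\Foam$.
\end{thm}

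Mackaay and Vaz state this for links, but their maps and homotopies are supported over the disc of the move and are checked with local relations. We'll use only the existence of these equivalences.

The theory of Morrison and Nieh has no dots, and its foams are not embedded. Its complexes are defined by the same formulas. It is related to $\Foam$ by the following dictionary, which we verify in Appendix \ref{ssec:dictionary}.

\begin{prop}\label{prop:pi}
There is a degree-preserving canopolis morphism $\pi:\Foam\to\Cob$ that is the identity on webs, forgets the embedding of an undotted foam, and sends $a$, $b$, $c$ to $0$.
\end{prop}

So it's enough to prove Theorem \ref{thm:main} over $\Foam$.

\subsection{Movies}\label{ssec:movies}

A \emph{movie} is a sequence of tangle diagrams in which each step is a planar isotopy, a Reidemeister move, a birth, a death, or a saddle. Every tangle cobordism is presented by a movie. By the theorem of Carter and Saito \cite{CS,CRS}, in the form used in \cite{BN,CMW,Cla}, movies of isotopic cobordisms are related by planar isotopies, by exchanging distant steps, and by the fifteen \emph{movie moves}. These are taken with all orientations, reflections, choices of crossings and directions of time. We number them MM1--15 as in \cite{BN}.

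A planar isotopy, birth, death or saddle induces a chain map given by the evident surface. Births and deaths have degree $2$, and saddles have degree $-2$. So, once we've chosen degree zero Reidemeister maps, a movie of a cobordism $\Sigma$ induces a chain map of degree $2\chi(\Sigma)-B$.

\section{Normalizing the Reidemeister maps}\label{sec:maps}

\subsection{An idempotent}

For this section, pass to the quotient of $\Foam$ in which $(a,b,c)=(0,1,0)$. This forgets degrees but not heights, and chain maps and homotopies over $\Foam$ descend to it. Now $X^3=X$, so
\[
e=1-X^2\qquad\text{satisfies}\qquad e^2=e,\quad Xe=0.
\]
We'll need three facts about $e$.
\begin{enumerate}
\item[(i)] \emph{A neck labeled $e$ may be cut, leaving $e$ on both sides.} Indeed, multiplying (CN) by $e\otimes1$ gives $e\otimes(1-X^2)$.
\item[(ii)] \emph{A sphere labeled $e$ has value $1$.} This is (S).
\item[(iii)] \emph{A foam with $e$ on two of the three facets at a seam is zero.} To see this, multiply $y_1y_2+y_1y_3+y_2y_3=-1$ by those two labels.
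\end{enumerate}

The crossings of a diagram $T$ cut it into edges. Placing $e$ on the edge $i$ defines a chain map $e_i:\Kh{T}\to\Kh{T}$, and these maps are commuting idempotents. Let
\[
E=E_T=\prod_i e_i .
\]
By (iii), $E$ vanishes on every resolution that has a vertex. On $T^s$ it places $e$ on every component. Since $E$ is a chain map supported in one height,
\begin{equation}\label{eq:dE}
dE=Ed=0.
\end{equation}

\begin{lemma}\label{lem:slide}
If $T$ and $T'$ have no closed components, then every chain map $f:\Kh{T}\to\Kh{T'}$ satisfies $fE\htpy Ef$.
\end{lemma}

\begin{proof}
We first use the standard argument to slide $e$ through a crossing. The strands of a crossing join $1$ to $4$ and $2$ to $3$; we'll treat the first, and the second is symmetric. Let $p$ be either $e_1(1-e_4)$ or $e_4(1-e_1)$. After multiplying by $p$, one of $x_1,x_4$ is zero and the other has square $1$, so $p(x_1-x_4)^2=p$. By Lemma \ref{lem:zip},
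\[
p(uz)^2=p\quad\text{on }S,\qquad p(zu)^2=p\quad\text{on }I.
\]
Hence $p$ is null-homotopic, via $p\,uzu$ if the crossing is positive and via $p\,zuz$ if it is negative. So $e_1\htpy e_1e_4\htpy e_4$.

Every edge of $T$ lies on a strand that reaches the boundary. Therefore $E_T\htpy e_\partial$, where $e_\partial$ places $e$ at each boundary point, and likewise for $T'$. But $e_\partial$ commutes with every foam, because its labels can slide along the vertical boundary lines.
\end{proof}

\begin{remark}
This step has no analogue in the original $\su{2}$ theory. There a dot changes sign as it passes a crossing, and Lee's two idempotents are exchanged.
\end{remark}

\subsection{Weights}

Let $W$ and $W'$ be webs without vertices, with the same boundary points. The boundary of a foam $F:W\to W'$ is then a union of circles. Let $\delta:W\to W'$ be the foam consisting of one disc for each of these circles, and let $\delta^e$ be $\delta$ with every disc labeled $e$. Write $e_W$ for the identity of $W$ with every component labeled $e$.

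\begin{defn}
The \emph{weight} $w(F)\in\Z$ is the value of the closed foam obtained by capping each boundary circle of $F$ with a disc labeled $e$. We extend $w$ linearly. The weight of a chain map $f:\Kh{T}\to\Kh{T'}$ is the weight of its component $f^s:T^s\to T'^s$.
\end{defn}

The weight of a chain map over $\Foam$ is computed after setting $(a,b,c)=(0,1,0)$. Since $e^2=e$, we have $w(F)=w(e_{W'}Fe_W)$ and $w(f)=w(EfE)$.

\begin{lemma}\label{lem:discs}
For any $F:W\to W'$ we have $e_{W'}Fe_W=w(F)\,\delta^e$. If $F$ has no seams and each of its components is labeled $e$, then $w(F)=1$, and so $F=\delta^e$.
\end{lemma}

\begin{proof}
Use (i) to cut $e_{W'}Fe_W$ along a curve parallel to each boundary circle. This leaves $\delta^e$ and the closed foam that defines $w(F)$. In the second case this closed foam is an oriented surface with $e$ on each component. By (i) we can compress it to a union of spheres labeled $e$, which has value $1$ by (ii).
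\end{proof}

In particular, an undotted surface without closed components has weight $1$, and so does the identity of any $\Kh{T}$. For every chain map $f$ we have $EfE=w(f)\,\delta^e$.

\begin{lemma}\label{lem:weight}
Let $f:\Kh{T}\to\Kh{T'}$ and $g:\Kh{T'}\to\Kh{T''}$ be chain maps.
\begin{enumerate}
\item The weight of $f$ depends only on its homotopy class.
\item If $\hat f$ is a planar composite of $f$ with identity maps, then $w(\hat f)=w(f)$.
\item If $fE\htpy EfE$ or $Eg\htpy EgE$, then $w(gf)=w(g)w(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Equation \eqref{eq:dE} gives $E(dh+hd)E=0$. For (2), the map $E\hat fE$ is $w(f)$ times a surface with $e$ on each component, so Lemma \ref{lem:discs} applies. For (3), either hypothesis gives
\[
EgfE\htpy(EgE)(EfE)=w(g)w(f)\,\delta^e\circ\delta^e ,
\]
and $\delta^e\circ\delta^e$ is again a surface with $e$ on each component.
\end{proof}

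\subsection{The maps}

Take any equivalence $\rho$ provided by Theorem \ref{thm:MV}, with homotopy inverse $\rho'$. The tangles in a Reidemeister move have no closed components, so $\rho E\htpy E\rho E$ by Lemma \ref{lem:slide}. Then $w(\rho')w(\rho)=1$ by Lemma \ref{lem:weight}. Both factors are integers, so $w(\rho)=\pm1$, and one of $\pm\rho$ has weight $1$.

\begin{defn}\label{def:normalized}
The \emph{normalized map} of a Reidemeister move is a degree zero homotopy equivalence over $\Foam$ of weight $1$. In $\Kob$ we use its image under $\pi$.
\end{defn}

Corollary \ref{cor:cyclic} will show that this map is unique up to homotopy. From now on, all Reidemeister maps are normalized.

\begin{prop}\label{prop:movie-weight}
If a movie has no births, or has no deaths, then the map it induces has weight $1$.
\end{prop}

\begin{proof}
Consider the map $f$ of a single step, first within the disc where that step happens. It has weight $1$, either by normalization or because $f^s$ is an undotted surface without closed components. We claim that
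\[
fE\htpy EfE\ \text{ unless $f$ is a birth},\qquad
Ef\htpy EfE\ \text{ unless $f$ is a death}.
\]
For a planar isotopy this is clear, and for a Reidemeister move or a saddle it follows from Lemma \ref{lem:slide}. The target of a death and the source of a birth are empty, so $E=1$ there, which settles the other two cases.

The same statements hold for the map on the whole diagram. Its weight is $1$ by Lemma \ref{lem:weight}(2), and the additional factors of $E$ sit outside the disc and commute with it.

Now induct on the length of the movie, using Lemma \ref{lem:weight}(3). If there are no births, split off the first step; if there are no deaths, split off the last.
\end{proof}

\section{Checking the movie moves}\label{sec:moves}

\subsection{Duality}

We return to $\Foam$ and its grading. Let $T_0$ and $T_1$ be diagrams with the same $B$ boundary points. Let $\overline{T_0}$ be the reflection of $T_0$ in the boundary circle, with its orientation reversed and each overstrand kept on top, so that every crossing changes sign. Then $\overline{T_0}\cup T_1$ is a link diagram on a sphere, which we view in the plane by deleting a point.

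The following duality appears for webs in \cite{MN}, and for tangles in \cite{CMW,Cla}. The proof for tangles there relies on MM9, so we give a direct one.

\begin{lemma}\label{lem:duality}
There is an isomorphism of complexes, raising degrees by $B$,
\[
\Hom^\bullet\bigl(\Kh{T_0},\Kh{T_1}\bigr)\cong\Hom^\bullet\bigl(\emptyset,\Kh{\overline{T_0}\cup T_1}\bigr).
\]
\end{lemma}

\begin{proof}
The boundary of a foam $W_0\to W_1$ is the closed web $\overline{W_0}\cup W_1$. Sliding this web onto the top of the can identifies $\Hom(W_0,W_1)$ with $\Hom(\emptyset,\overline{W_0}\cup W_1)$, since the two have the same foams and the same closures. With $\overline{q^mW}=q^{-m}\overline W$, this raises degrees by $B$. Precomposition with a zip becomes postcomposition with an unzip, and vice versa.

So both complexes come from the same commutative cube, possibly with different signs on the edges. In both, every square face has an odd number of minus signs. The ratio of the two sign assignments is therefore a cocycle on the cube, and hence a coboundary. Rescaling the vertices by $\pm1$ gives the isomorphism.
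\end{proof}

\begin{cor}\label{cor:cyclic}
Suppose $\overline{T_0}\cup T_1$ is a diagram of the $m$-component unlink. Then the homotopy classes of chain maps $\Kh{T_0}\to\Kh{T_1}$ of degree $2m-B$ form a cyclic group. Any two such maps of weight $1$ are homotopic.
\end{cor}

\begin{proof}
By Lemma \ref{lem:duality} and Theorem \ref{thm:MV}, this group is the degree $2m$ part of $\Hom(\emptyset,U)$, where $U$ is a web of $m$ circles. Cutting a neck next to each circle shows that $\Hom(\emptyset,U)$ is spanned over $\Lambda$ by unions of $m$ dotted discs. Since $X$, $a$, $b$, $c$ have negative degree, the degree $2m$ part is spanned over $\Z$ by the union of undotted discs.

The weight is a homomorphism from this cyclic group to $\Z$. If it takes the value $1$, it is injective.
\end{proof}

\subsection{MM1--15}

A movie move exchanges two movies in a disc that have the same first frame $T_0$ and the same last frame $T_1$. We need just two features of the list:
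\begin{enumerate}
\item[(a)] Neither movie contains both a birth and a death.
\item[(b)] For some $m$, each movie presents a union of $m$ discs, and $\overline{T_0}\cup T_1$ is a diagram of the $m$-component unlink.
\end{enumerate}
Both can be seen in the pictures in \cite{BN} or \cite[Figure 1]{Cla}. In MM1--10 there are no Morse moves, and $T_0=T_1$ consists of $m$ unknotted arcs at different heights. In MM11--15 each movie has at most one Morse move, except that one side of MM11 has a saddle together with one birth or one death. For MM11--13, the surface is a disc and $\overline{T_0}\cup T_1$ is a knot diagram with at most one crossing. For MM14 and MM15, the surface is two discs and $\overline{T_0}\cup T_1$ consists of two simple closed curves, one lying over the other. This description applies to every variation of the moves.

By (a) and Proposition \ref{prop:movie-weight}, both movies induce maps of weight $1$. By (b), both maps have degree $2m-B$, and Corollary \ref{cor:cyclic} says that they are homotopic.

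\subsection{Proof of Theorem \ref{thm:main}}

The two sides of a Reidemeister move satisfy the hypothesis of Corollary \ref{cor:cyclic} with $2m=B$. So the normalized maps are unique up to homotopy, and in particular they are compatible with planar isotopies. Maps supported in disjoint discs commute. We've just shown that the movie moves hold in their own discs, and planar composition with identity maps carries these homotopies to any larger diagram. By Section \ref{ssec:movies}, the homotopy class of the map induced by a movie depends only on the isotopy class of the cobordism.

Composition of cobordisms is concatenation of movies, so we have a functor for each set of boundary points. These functors commute with planar operations: on objects this is the definition of $\Kh{T}$, and a planar composite of movies can be played one disc at a time. This proves the theorem over $\Foam$, and applying $\pi$ proves it for $\Kob$. \qed

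\appendix
\section{Dots and choking handles}\label{sec:dots}

\subsection{Proof of Proposition \ref{prop:pi}}\label{ssec:dictionary}

Morrison and Nieh compare their theory with the dotted ones in \cite{MN}; we check the direction we need. In $\Cob$, let $\eta$ be the operation of adding a handle to a facet. Let $\kappa$ add a \emph{choking handle}: we remove a disc from the facet, then attach a punctured torus and a disc along the new boundary circle, with cyclic order facet, torus, disc. Both operations have the degrees of $X^2$ and $X$, respectively. We use these facts from \cite[\S3]{MN}.
\begin{itemize}
\item The sphere is $0$, the torus is $3$, and $\Hom(\emptyset,\emptyset)=R$.
\item A neck may be cut, with labels $\frac13\eta\otimes1-\frac19\kappa\otimes\kappa+\frac13\,1\otimes\eta$.
\item Reversing the cyclic order at a closed seam multiplies a foam by $-1$.
\item $\kappa^2=-3\eta$ and $\kappa\eta=0$.
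\item A circle, digon or square in a web can be removed, by an isomorphism with a direct sum of shifted simpler webs. The entries of these isomorphisms are $R$-multiples of embedded foams, possibly with handles and choking handles added \cite[Theorem 3.11]{MN}.
\end{itemize}

Send a dot to $X=\pm\kappa/3$. Then $X^2=-\eta/3$ and $X^3=0$, and neck cutting becomes (CN) with $a=b=c=0$. The value of a theta foam is alternating in its three labels. A sphere labeled $\kappa$ is a theta foam with two equal labels, so it vanishes, and (S) follows. The theta foam labeled $\kappa,\eta,1$ is the sphere labeled $\kappa^2$, which is $-9$. So the theta foam labeled $X,X^2,1$ is $\pm1$, and we choose the sign of $X$ to make ($\Theta$) hold. Thus every closed dotted foam is sent to its evaluation at $a=b=c=0$.

It remains to see that a combination $r$ of foams that is zero in $\Foam$ has image zero. Bend it, as in Lemma \ref{lem:duality}, so that its image is a morphism $\emptyset\to\Gamma$. Every nonempty closed web has a circle, digon or square face \cite{Kup}. So the isomorphisms above identify $\Gamma$ with a direct sum of shifted empty webs, and each entry of this identification is an $R$-combination of images of dotted foams. Composing an entry with the image of $r$ gives a combination of evaluations of closures of $r$, which is zero. Hence the image of $r$ is zero. Compatibility with degrees, composition and planar operations is immediate. \qed

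\subsection{Recognizing the normalized maps}

The proof of Theorem \ref{thm:main} is complete, but it's useful to be able to recognize the normalized maps without leaving $\Kob$. By MM1--5, it is enough to treat each move in one direction.

\begin{prop}\label{prop:recognize}
Let $\rho:\Kh{T}\to\Kh{T'}$ be the normalized map of a Reidemeister move that does not increase the writhe. Then $\rho^s=\delta$. Any degree zero chain map $g:\Kh{T}\to\Kh{T'}$ over $\Cob$ with $g^s=\delta$ is homotopic to $\pi(\rho)$.
\end{prop}

\begin{proof}
The diagram $\overline T\cup T'$ has two Seifert circles for the first and second moves, and three for the third move. Taking the shifts into account, $\delta$ has degree $0$ in each case. By neck cutting, as in Corollary \ref{cor:cyclic}, $\rho^s$ is an integer multiple of $\delta$. Both have weight $1$, so $\rho^s=\delta$.

Now define $\psi(g)\in R$ by capping each boundary circle of $g^s$ with a disc labeled $-X^2$ and evaluating. (This is modeled on Wu's transverse invariant \cite{Wu}.) By (S), $\psi(g)=1$ whenever $g^s=\delta$. At a seam in $\Cob$, (D) gives $y_1y_2=y_3^2$, so $y_1^2y_2^2=0$. The two arcs at a crossing of $\overline T\cup T'$ lie on different Seifert circles, so $\psi$ vanishes on every term that begins with a zip or ends with an unzip. Hence $\psi$ vanishes on null-homotopic maps.

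The proof of Corollary \ref{cor:cyclic}, run in $\Cob$, shows that the degree zero homotopy classes form a cyclic $R$-module. Since $\psi$ maps it onto $R$, it is injective, and $\psi(g)=1=\psi(\pi(\rho))$.
\end{proof}

\begin{remark}
The maps in \cite[\S3]{Cla} pass this test. Removing a positive twist is a cap, and creating a negative twist is a cup. The Seifert component of each second Reidemeister map is $\delta$; in the antiparallel case, this is after Clark's change of sign in the map of \cite{MN}. For a third move, look at the half of the complex in which the highest crossing is smoothed. There Clark's map is either the identity or, up to reordering crossings, the composite of two second Reidemeister maps through a crossingless tangle. Either way its Seifert component is $\delta$. So the canopolis morphism of Theorem \ref{thm:main} is Clark's.
\end{remark}

\end{document}
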